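\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two-time UCP and obstructions to control for BBM]{Unique continuation from two instants and obstructions to control for the Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Benjamin-Bona-Mahony equation; Unique continuation; Boundary control; Approximate controllability; Wavemaker}

\begin{abstract}
We prove that an $H^{1/2}$ solution of the Benjamin-Bona-Mahony (BBM) equation, on the torus or on the line, is trivial as soon as it vanishes on one interval at two different times. The data may be of any size, and the exponent $1/2$ is sharp. The same method gives two obstructions to control by a fixed actuator, both valid in arbitrarily large time. On the torus, a force which vanishes on some interval cannot join two analytic states unless the free flow already joins them. On a segment controlled at one end, or on a half-line, the initial and final states bound the control. As a result, the reachable set is nowhere dense, and the approximate controllability of the linearized equation is lost for the nonlinear one, even locally.
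\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{BBM}
u_t-u_{txx}+u_x+uu_x=0,
\end{equation}
which describes long surface waves in the same regime as the Korteweg-de Vries (KdV) equation \cite{BBM}. Solutions are real-valued, $uu_x$ means $(u^2/2)_x$, and $X$ stands for either $\T=\R/(2\pi\Z)$ or $\R$.

We begin with the Unique Continuation Property (UCP). A sufficiently regular solution of KdV on the line is trivial if it vanishes on an open subset of space-time \cite{SS}, or if it vanishes on a half-line at two different times \cite{Zhang,KPV}; see also \cite{Bourgain,EKPV}. For BBM the lines $x=const$ are characteristic, and much less is known. Linearized equations were studied in \cite{Micu,Yamamoto,ZZ}. Rosier and Zhang \cite{RZ} proved that a solution in $H^1(\T)$ which vanishes on a strip $\omega\times(0,T)$ is trivial, provided that its mean is nonnegative and $\|u(\cdot,0)\|_{L^\infty}<3$. They also treated equations with a nonnegative flux. For \eqref{BBM}, such sign arguments apply to solutions taking the special value $-1$ on an interval; see also \cite{dSF,HP}. Rosier \cite{Rosier} conjectured that, for small data, the condition on the mean is not needed.

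This conjecture was recently proved, for all data in $H^1(\T)$, by Capistrano-Filho, Gonzalez Martinez and Nascimento \cite{CGN}. On the line, they obtained the same conclusion for solutions supported in a fixed compact set during an interval of time. They noted that the UCP fails in $H^s(\T)$ for $s<1/2$, and left open the range $1/2\le s<1$.

In these results the solution has to vanish during an interval of time. We show that two instants are enough.

\begin{theorem}\label{thmUCP}
Let $u\in C(\R;H^{1/2}(X))$ be a solution of \eqref{BBM}, let $I\subset X$ be a nonempty open interval, and let $t_1\ne t_2$. If $u(\cdot,t_1)$ and $u(\cdot,t_2)$ are both constant on $I$, then $u$ is constant on $X\times\R$. In particular,
\[
u(\cdot,t_1)=u(\cdot,t_2)=0\ \text{ on } I\quad\Longrightarrow\quad u\equiv0 .
\]
\end{theorem}

Theorem \ref{thmUCP} contains the UCP from a strip for \eqref{BBM}, and extends it to the line and to the sharp range $s\ge1/2$. It also gives the BBM version of the two-time theorems of \cite{Zhang,KPV}, with an arbitrarily short interval in place of a half-line.

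We turn to control. Rosier and Zhang \cite{RZ} proved that BBM on $\T$ is exactly controllable in large time when the support of the control moves. They used a moving support because the linearized equation is not exactly controllable with a fixed one. In fact, Micu \cite{Micu} had shown on a segment that no nonzero finite combination of eigenfunctions can be steered to rest from the boundary. This leaves room for the nonlinear term to restore exact controllability between very regular states. Our second result rules this out.

\begin{theorem}\label{thmExact}
Let $T>0$, let $\Gamma\ne\T$ be a closed subset of $\T$, and let $u\in C([0,T];L^2(\T))$ solve
\[
u_t-u_{txx}+u_x+uu_x=g,
\]
where $g$ is any distribution supported in $\Gamma\times(0,T)$. Let $\bar u$ be the solution of \eqref{BBM} with $\bar u(\cdot,0)=u(\cdot,0)$. If $u(\cdot,0)$ and $u(\cdot,T)$ are real analytic on $\T$, then
\[
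u(\cdot,T)=\bar u(\cdot,T)\ \text{ on }\T,\qquad u=\bar u\ \text{ on }(\T\setminus\Gamma)\times[0,T].
\]
In particular, no nonzero analytic state can be steered to rest or reached from rest.
\end{theorem}

KdV behaves in the opposite way: a force supported in any small arc can take it from rest to any small state of zero mean, and back \cite{RussellZhang}.

With a fixed actuator, the linearized BBM equation does remain \emph{approximately} controllable, in any time \cite{Micu,ZZ}. We ask whether this is still true for \eqref{BBM}, posed in one of the following two settings:
\begin{align}
&\Omega=(0,L), && u(0,t)=0,\quad u(L,t)=h(t);\label{segment}\\
&\Omega=(0,+\infty), && u(0,t)=h(t).\label{halfline}
\end{align}
The first is the setting of \cite{Micu}. The second is the classical model of a channel driven by a wavemaker \cite{BB}. A \emph{trajectory} is any solution $u\in C([0,T];H^1(\Omega))$ of \eqref{BBM} which satisfies \eqref{segment}, respectively \eqref{halfline}, for some control $h$. We denote by $\cR_T(u_0)$ the set of the final states of the trajectories issued from $u_0$.

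Let $\cA$ be the class of the functions $k+\Phi'$, where $k\in\R$ and $\Phi:\R\to\R$ has a bounded holomorphic extension to some strip $|\mathrm{Im}\,x|<\sigma$. It contains the periodic analytic functions and the profiles of solitary waves. It also contains all finite sums $\sum a_j\cos(\xi_jx+\theta_j)$, hence the real combinations of the eigenfunctions of \cite{Micu}.

\begin{theorem}\label{thmApprox}
Consider \eqref{segment} or \eqref{halfline}, and let $T>0$ be arbitrary. Closures are taken in $L^2(\Omega)$.
\begin{enumerate}
\item[(i)] For each $R>0$ there is a constant $C=C(\Omega,T,R)$ such that every trajectory satisfies
\[
\|u(\cdot,0)\|_{H^1(\Omega)}+\|u(\cdot,T)\|_{H^1(\Omega)}\le R\quad\Longrightarrow\quad\|h\|_{L^2(0,T)}\le C.
\]
\item[(ii)] For every $u_0\in H^1(\Omega)$, we have $\overline{\cR_T(u_0)}\subset u_0+H^2_{loc}(\Omega)$. In particular, $\cR_T(u_0)$ is nowhere dense in $L^2(\Omega)$.
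\item[(iii)] If $\varphi\in H^1(\Omega)$ is the restriction of a nonzero element of $\cA$, then
\[
0\notin\overline{\cR_T(\varphi)}\qquad\text{and}\qquad\varphi\notin\overline{\cR_T(0)}.
\]
\end{enumerate}
\end{theorem}

Thus the nonlinear term destroys approximate controllability. For instance, no state $\varepsilon\sin(\pi x/L)$ with $\varepsilon\neq0$ can be brought arbitrarily close to rest in a given time. Likewise, a wavemaker cannot produce a given solitary wave with arbitrary accuracy in a given time. Theorem \ref{thmApprox} concerns each fixed $T$. We make no claim about the union of the sets $\cR_T(u_0)$ over all $T$, nor about approximate controllability on $\T$.

Obstructions caused by a quadratic term are known for other equations. The viscous Burgers equation is not approximately controllable, because its solutions obey a bound independent of the control \cite{FI}. Obstructions to local null controllability in small time were found in \cite{Marbach} for Burgers and in \cite{CKN} for KdV. Here the equation is conservative and reversible, and the bound comes from the final state.

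The three theorems rest on one observation. Integrating \eqref{BBM} in time gives
\begin{equation}\label{key}
\frac{d}{dx}\,\frac12\int_0^T(1+u(x,t))^2\,dt=\zeta''(x)-\zeta(x),\qquad \zeta=u(\cdot,T)-u(\cdot,0).
\end{equation}
When $u(\cdot,0)$ is analytic, \eqref{BBM} is an analytic differential equation in the variable $x$, with values in a space of square integrable functions of $t$, and \eqref{key} is an a priori estimate for it. A solution given on a small rectangle can therefore be continued in $x$ as far as its two end states can. If they extend to the whole line, we can then use the uniqueness for the Cauchy problem. Solving an evolution equation in the space variable is a familiar way to construct controls (see e.g. \cite{LR}). We use it here to prove that controls do not exist.

Section \ref{sec:prelim} sets up the equation in the variable $x$, and Section \ref{sec:cont} carries out the continuation. Theorem \ref{thmUCP} is proved in Section \ref{sec:UCP}. Theorems \ref{thmExact} and \ref{thmApprox} are proved in Section \ref{sec:control}, which does not depend on Section \ref{sec:UCP}.

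\section{Wellposedness, analyticity and evolution in space}\label{sec:prelim}

We shall use Cauchy's theorem in the following form, which is obtained by Picard iteration.

\begin{lemma}\label{cauchy}
Let $B$ be a real Banach space, and let $\mathcal F(x,\cdot):B\to B$ be a continuous polynomial map whose coefficients extend to bounded holomorphic functions of $x$ in a strip $|\mathrm{Im}\,x|<\sigma$. For each $M>0$ there is $\delta>0$ with the following property. If $x_0\in\R$ and $\|Z_0\|\le M$, the solution of $Z'=\mathcal F(x,Z)$, $Z(x_0)=Z_0$, extends holomorphically to the disc $|x-x_0|<\delta$, where its norm is at most $M+1$.
\end{lemma}

Functions on $\T$ are identified with periodic functions on $\R$. Let $G(x)=\frac12e^{-|x|}$ and $K=-G'$. On $X$, equation \eqref{BBM} reads
\begin{equation}\label{ode}
u_t=K*(u+u^2/2).
\end{equation}
It is known that \eqref{ode} has a unique solution in $C(\R;H^s(X))$ for each initial state in $H^s(X)$, $s\ge0$, and that the $H^1$ norm is conserved when it is finite \cite{BBM,BT,Roumegoux}.

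The right side of \eqref{ode} is a continuous polynomial map on $H^{1/2}(X)$, since $H^{1/2}\subset L^4$. Hence $H^{1/2}$ solutions are analytic in time, as in \cite{RZ}. It is also a continuous polynomial map on $L^\infty(\R)$. A solution of \eqref{ode} in $C([0,T];L^\infty(\R))$ will be called a \emph{bounded free solution}. It is determined by its value at any one time.

Fix $T>0$ and an open interval $I\subset\R$. A \emph{local solution} on $I$ is a function $u\in C([0,T];L^2_{loc}(I))$ which solves \eqref{BBM} in $\mathcal D'(I\times(0,T))$. No boundary condition is imposed. To a local solution we attach the functions
\[
U=1+u,\qquad U_0=U(\cdot,0),\qquad z=U-U_0,\qquad w(x,t)=\frac12\int_0^tU(x,\tau)^2d\tau,\qquad r=z_x-w,
\]
and the final values
\[
\zeta=z(\cdot,T),\qquad W=w(\cdot,T),\qquad\rho=-r(\cdot,T).
\]
We write $z(x)$ for $z(x,\cdot)$, and $|\cdot|_T$ for the norm of $L^2(0,T)$. Thus
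\begin{equation}\label{wW}
0\le w(x,t)\le W(x)=\tfrac12|U(x)|_T^2 .
\end{equation}
To keep track of final values we use the space $Y=L^2([0,T],dt+\delta_T)$, in which $\|g\|_Y^2=|g|_T^2+g(T)^2$. We set $Z=(z,r)$.

\begin{lemma}\label{side}
Let $u$ be a local solution on $I$, and let $J\subset I$ be a bounded open interval such that $u\in C([0,T];L^2(J))$.
\begin{enumerate}
\item[(i)] The functions $z$ and $r$ are continuous on $\overline J\times[0,T]$, and
\begin{gather}
z_x=r+w,\qquad r_x=z,\label{system}\\
W=\zeta'+\rho,\qquad\rho'=-\zeta.\label{final}
\end{gather}
Moreover, with $C$ depending only on $|J|$ and $T$,
\begin{equation}\label{local}
\sup_{x\in\overline J}\|Z(x)\|_{Y^2}\le C\int_J(1+|U_0|+|\zeta|+W)\,dx.
\end{equation}
\item[(ii)] If $U_0\in H^1(J)$, then $\|\zeta\|_{H^2(J)}$ is bounded in terms of $|J|$, $T$, $\|U_0\|_{H^1(J)}$, $\|\zeta\|_{L^2(J)}$ and $\int_JW$.
\item[(iii)] If $u(\cdot,0)=\varphi$ on $I$ with $\varphi\in\cA$, then $Z$ solves in $Y^2$ the differential equation
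\begin{equation}\label{xode}
z'=r+\frac12\int_0^t(1+\varphi(x)+z)^2d\tau,\qquad r'=z,
\end{equation}
to which Lemma \ref{cauchy} applies. In particular $\zeta$ is real analytic on $I$. If $Z$ is continued as a solution of \eqref{xode} to a larger interval, then $\varphi+z$ is a local solution there, with initial state $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Equation \eqref{BBM} reads $U_t-U_{txx}+(U^2/2)_x=0$. Integrating in time, we get $z_{xx}-z=w_x$ in $\mathcal D'(I)$ for every $t\in[0,T]$. This is \eqref{system}, and \eqref{final} is its value at $t=T$. Pick $\chi\in C_c^\infty(J)$ with $\int\chi=1$. Then
\begin{align*}
r(x)&=-\int_J(z\chi'+w\chi)\,dy+\int_J\chi(y)\int_y^xz(y')\,dy'dy,\\
z(x)&=\int_Jz\chi\,dy+\int_J\chi(y)\int_y^x(r+w)(y')\,dy'dy.
\end{align*}
The continuity follows, since $z,w\in C([0,T];L^1(J))$. So does \eqref{local}, because \eqref{wW} gives
\[
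\|w\|_Y\le\sqrt{1+T}\,W,\qquad\|z\|_Y\le\sqrt{2W}+\sqrt T\,|U_0|+|\zeta|.
\]

(ii) By \eqref{local} and \eqref{wW}, the quantities $|U|_T$, $|r|_T$ and $|w|_T$ are bounded on $J$. It remains to write
\[
\zeta''=\zeta+W'=\zeta+\int_0^TU\,(U_0'+r+w)\,dt.
\]

(iii) The map $g\mapsto\int_0^tg^2d\tau$ is a continuous quadratic map from $Y$ into $C([0,T])\subset Y$, and $g\mapsto g(T)$ is a continuous linear form on $Y$. This gives the first two assertions. For $x_0\in I$, any continuation of $Z$ satisfies
\[
z(x)=\cosh(x-x_0)z(x_0)+\sinh(x-x_0)r(x_0)+\int_{x_0}^x\cosh(x-y)w(y)\,dy,
\]
where $w$ is the integral term in \eqref{xode}. Hence $z$ is continuous in $(x,t)$ and vanishes at $t=0$. Differentiating $z_{xx}-z=w_x$ in time gives back \eqref{BBM}.
\end{proof}

The next lemma says that the influence of the lateral boundary decays exponentially with the distance.

\begin{lemma}\label{compare}
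Let $u$ and $\bar u$ be local solutions on an interval containing $[x_0-D,x_0+D]$, with the same continuous initial state. If $|U|_T\le M$ and $|\bar U|_T\le M$ on $[x_0-D,x_0+D]$, then
\[
|u(x_0)-\bar u(x_0)|_T\le6M\exp(16M^2T-D/2).
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. The continuous function $v=u-\bar u$ solves $v-v_{xx}=-g_x$, where
\[
g=\frac12\int_0^t(U+\bar U)v\,d\tau,\qquad|g(x,t)|\le M\|v(x)\|_{L^2(0,t)}.
\]
The Dirichlet Green function of $1-\partial_x^2$ on $(-D,D)$ is
\[
\mathcal G(x,y)=\frac{\sinh(D+\min(x,y))\,\sinh(D-\max(x,y))}{\sinh2D},
\]
and $|\partial_y\mathcal G(x,y)|\le e^{-|x-y|}$. With $\beta(t)=|v(-D,t)|+|v(D,t)|$, we obtain
\[
|v(x,t)|\le e^{|x|-D}\beta(t)+M\int_{-D}^De^{-|x-y|}\|v(y)\|_{L^2(0,t)}\,dy.
\]
Let $H(t)=\sup_{|x|\le D}e^{(D-|x|)/2}\|v(x)\|_{L^2(0,t)}$. Then
\[
e^{(D-|x|)/2}|v(x,t)|\le\beta(t)+4MH(t).
\]
Since $|\beta|_T\le4M$, it follows that $H(t)^2\le32M^2(1+\int_0^tH^2d\tau)$. Gronwall's lemma gives $H(T)\le6Me^{16M^2T}$.
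\end{proof}

\section{Continuation in space between analytic states}\label{sec:cont}

In this section we prove that a local solution with end states in $\cA$ is the restriction of a free solution. The result is stated for sequences, in view of approximate controllability.

\begin{theorem}\label{rigid}
Let $I$ be a nonempty bounded open interval and let $\varphi_0,\varphi_1\in\cA$. Let $u_n\in C([0,T];L^2(I))$ be local solutions on $I$, bounded in $L^2(I\times(0,T))$, such that
\[
u_n(\cdot,0)=\varphi_0\ \text{ on }I,\qquad u_n(\cdot,T)\to\varphi_1\ \text{ in }L^2(I).
\]
Then there is a bounded free solution $u$ with $u(\cdot,0)=\varphi_0$ and $u(\cdot,T)=\varphi_1$ on $\R$, and a subsequence of $(u_n)$ converges to $u$ in $L^2(I\times(0,T))$.

In particular, a local solution on $I$ with end states $\varphi_0$ and $\varphi_1$ is the restriction of such a free solution.
\end{theorem}

\begin{proof}
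The functions attached to $u_n$ carry the index $n$. We extend $Z_n$ to a maximal solution of \eqref{xode}, with $\varphi=\varphi_0$. By \eqref{local}, $(Z_n)$ is bounded in $C(\overline I;Y^2)$. Fix $x_0\in I$. After extracting a subsequence, $\rho_n(x_0)$ tends to a limit $\rho_*$. Define on $\R$ the analytic functions
\begin{equation}\label{Wstar}
\zeta=\varphi_1-\varphi_0,\qquad W_*(x)=\zeta'(x)+\rho_*-\int_{x_0}^x\zeta\,dy.
\end{equation}

\medskip\noindent
{\sc Step 1. Continuation to the whole line.}
Call a number $b>x_0$ \emph{admissible} if, for $n$ large, the $Z_n$ are defined on $[x_0,b]$ and bounded there uniformly in $n$. Any $b>x_0$ in $I$ is admissible.

Let $b$ be admissible. By Lemma \ref{cauchy}, for $n$ large the $\zeta_n$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $[x_0,b]$. They converge to $\zeta$ in $L^2(I)$. By Montel's theorem and the identity theorem, $\zeta_n\to\zeta$ in $C^1([x_0,b])$. Using \eqref{final}, we infer that
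\begin{equation}\label{conv}
\zeta_n\to\zeta\quad\text{and}\quad W_n\to W_*\qquad\text{uniformly on }[x_0,b].
\end{equation}

Suppose that the supremum $b^*$ of the admissible numbers is finite, and let $\ell=(b^*-x_0)/2$. For $b\in(x_0+\ell,b^*)$, we apply \eqref{local} on $(b-\ell,b)$ and use \eqref{conv}. This gives
\[
\limsup_{n\to\infty}\|Z_n(b)\|_{Y^2}\le C(\ell,T)\int_{x_0}^{b^*}(2+|\varphi_0|+|\zeta|+|W_*|)\,dx.
\]
The right side does not depend on $b$. By Lemma \ref{cauchy}, $b+\delta$ is admissible for some $\delta>0$ independent of $b$. This is a contradiction when $b$ is close to $b^*$.

The same argument applies to the left of $x_0$. Thus, on each compact subset of $\R$, $Z_n$ is defined for $n$ large and $W_n\to W_*$ uniformly.

\medskip\noindent
{\sc Step 2. A uniform bound.}
Since $W_n\ge0$, we have $W_*\ge0$ on $\R$. By \eqref{Wstar} and the definition of $\cA$, $W_*$ is the sum of a linear function and a bounded function. The linear part must vanish, so $W_*$ is bounded. Let $M^2=1+2\sup W_*$. By \eqref{wW}, on each compact set we have $|U_n|_T\le M$ for $n$ large.

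\medskip\noindent
{\sc Step 3. Identification of the limit.}
By Lemma \ref{compare}, for any $a>0$ and any $D>0$,
\[
\limsup_{n,m\to\infty}\ \sup_{|x|\le a}|z_n(x)-z_m(x)|_T\le6Me^{16M^2T-D/2}.
\]
Letting $D\to\infty$, we see that $z_n(x)$ converges in $L^2(0,T)$, locally uniformly in $x\in\R$, to a limit $z(x)$. Set $U=1+\varphi_0+z$ and $w=\frac12\int_0^tU^2d\tau$. Then $|U|_T\le M$ on $\R$, and $w_n\to w$ locally uniformly on $\R\times[0,T]$. In particular $w$ is bounded and $w(\cdot,T)=W_*$.

Passing to the limit in \eqref{system} gives $z_{xx}-z=w_x$. Hence $z-K*w$ is a bounded solution of $y''=y$ on $\R$, with values in $L^2(0,T)$, and so it vanishes. In the same way, $\zeta''-\zeta=W_*'$ gives $\zeta=K*W_*$.

The function $u=\varphi_0+K*w$ is therefore bounded, equal to $U-1$ almost everywhere, and equal to $\varphi_1$ at $t=T$. Since $K*1=0$, it satisfies
\[
u(\cdot,t)=\varphi_0+\int_0^tK*(u+u^2/2)\,d\tau .
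\]
It is thus a bounded free solution. The last assertion of the theorem is the case of a constant sequence.
\end{proof}

\section{Unique continuation property for BBM}\label{sec:UCP}

Theorem \ref{rigid} reduces Theorem \ref{thmUCP} to the UCP from a strip, which we now prove in $H^{1/2}(X)$. We use the monotonicity of a weighted Hamiltonian, found in \cite{CGN}. In that paper, the limits of this functional as $t\to\pm\infty$ are identified by compactness, thanks to the conservation of the $H^1$ norm. No such bound is available here, and we use instead the flux of a regularized energy.

\subsection{A regularized energy}
Let $u\in C(\R;H^{1/2}(X))$ solve \eqref{BBM}, and let $k\in\R$. Set
\[
v=u-k,\quad b=1+k,\quad f(v)=bv+\frac{v^2}2,\quad F(v)=\frac{bv^2}2+\frac{v^3}6,\quad p=G*f(v).
\]
Then
\begin{equation}\label{vp}
v_t=-p_x,\qquad p-p_{xx}=f(v).
\end{equation}
For $0<\ell\le1$, let $g_\ell(x)=\ell^{-1}\int_x^{x+\ell}g\,dy$, and let $\sigma_\ell=(u^2)_\ell-(u_\ell)^2$. Averaging \eqref{vp} gives
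\[
\partial_tv_\ell=-\partial_xp_\ell,\qquad\partial_t\partial_xv_\ell=f(v_\ell)+\tfrac12\sigma_\ell-p_\ell .
\]
Hence
\begin{equation}\label{energy}
\tfrac12\partial_t\big(v_\ell^2+(\partial_xv_\ell)^2\big)=\partial_x\big(F(v_\ell)-v_\ell p_\ell\big)+\tfrac12\sigma_\ell\,\partial_xu_\ell .
\end{equation}
The next lemma combines a commutator estimate in the style of \cite{CET} with an almost conservation law in the style of \cite{CKSTT}.

\begin{lemma}\label{slow}
Let $\ell=1/n$. As $n\to\infty$ we have, uniformly for $|t|\le n$,
\[
\|u_\ell\|_{H^1(X)}^2=o(n),\qquad\|u-u_\ell\|_{L^3(X)}=o(n^{-1/3}),\qquad\|\sigma_\ell\,\partial_xu_\ell\|_{L^1(X)}=o(1).
\]
\end{lemma}

\begin{proof}
In this proof $\ell$ ranges over $(0,1/n]$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Let
\[
e_n(t)=\int_0^{1/n}\|u_\ell(t)\|_{H^1}^2\,d\ell .
\]
This is the quadratic form with Fourier symbol
\[
m_n(\xi)=\langle\xi\rangle^2\int_0^{1/n}\Big(\frac{\sin(\ell\xi/2)}{\ell\xi/2}\Big)^2d\ell\ \simeq\ \langle\xi\rangle\min\big(1,\langle\xi\rangle/n\big),
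\]
with constants independent of $n$. Thus $e_n$ is continuous, and $e_n(0)\to0$ by dominated convergence. Comparing symbols, we also get
\begin{equation}\label{s1}
\|u_{1/n}\|_{H^1}^2\le Cn\,e_n.
\end{equation}
For $0<y\le1/n$,
\[
\langle\xi\rangle^{1/3}\min(1,y\langle\xi\rangle)^2\le y^{2/3}\langle\xi\rangle\min(1,y\langle\xi\rangle)\le Cy^{2/3}m_n(\xi).
\]
The embedding $H^{1/6}\subset L^3$ then yields
\begin{equation}\label{s2}
\|u(\cdot+y)-u\|_{L^3}\le Cy^{1/3}e_n^{1/2}.
\end{equation}
Now $\partial_xu_\ell=\ell^{-1}(u(\cdot+\ell)-u)$ and $0\le\sigma_\ell\le\ell^{-1}\int_0^\ell|u(\cdot+y)-u|^2dy$. By H\"older's inequality and \eqref{s2},
\begin{equation}\label{s3}
\|\sigma_\ell\,\partial_xu_\ell\|_{L^1}\le Ce_n^{3/2}.
\end{equation}
We integrate \eqref{energy}, with $k=0$, over $X$, then in time and in $\ell$. This gives
\[
|e_n(t)-e_n(0)|\le\frac Cn\Big|\int_0^te_n^{3/2}d\tau\Big|.
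\]
Since $e_n(0)\to0$, a continuity argument shows that $e_n(t)\le2e_n(0)$ for $|t|\le n$ and $n$ large. The lemma follows from \eqref{s1}--\eqref{s3}.
\end{proof}

\subsection{Continuation from a strip and from two instants}

\begin{proposition}\label{strip}
Let $u\in C(\R;H^{1/2}(X))$ solve \eqref{BBM}. If $u=k$ on $I\times\R$ for some nonempty open interval $I$, then $u\equiv k$.
\end{proposition}

\begin{proof}
We may assume that $0\in I$. As $u(-x,-t)$ is also a solution, it is enough to prove that $v=0$ for $x>0$. By \eqref{vp}, $p_x=0$ on $I$, and then $p=f(v)+p_{xx}=0$ on $I$. Write $d\mu=e^{-4x}dx$ on $(0,\infty)$, and let $\|\cdot\|_*$ be the norm of $L^2(d\mu)$.

\medskip\noindent
{\sc Step 1. Uniform bounds.}
Since $2f(v)=(1+u)^2-b^2$, the relation $p(0,t)=0$ reads $\int_\R G\,(1+u)^2dx=b^2$. Moreover $|p(x,t)|\le e^{|x|}\int_\R G\,|f(v)|\,dy$. Therefore
\begin{equation}\label{unif}
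\|v(t)\|_*+\|p(t)\|_*\le C\qquad\text{for all }t\in\R.
\end{equation}

\medskip\noindent
{\sc Step 2. Monotonicity.}
Following \cite{CGN}, let $N(t)=\int F(v)\,d\mu$. This is a $C^1$ function, since $u\in C^1(\R;L^2\cap L^3(X))$. By \eqref{vp},
\[
N'=-\frac12\int\partial_x(p^2-p_x^2)\,d\mu=2\big(\|p_x\|_*^2-\|p\|_*^2\big).
\]
An integration by parts gives $2\|p\|_*^2=\int pp_x\,d\mu$, so that $2\|p\|_*\le\|p_x\|_*$. Hence
\begin{equation}\label{mono}
N'(t)\ge6\|p(t)\|_*^2 .
\end{equation}

\medskip\noindent
{\sc Step 3. The limits of $N$.}
Let $\ell=1/n$, with $n$ so large that $[0,\ell]\subset I$, and let
\[
E_n(t)=\frac12\int\big(v_\ell^2+(\partial_xv_\ell)^2\big)\,d\mu.
\]
All the estimates below are uniform for $|t|\le n$. By Lemma \ref{slow}, $E_n=o(n)$. Since $v_\ell(0,t)=0$, the identity \eqref{energy} and Lemma \ref{slow} give
\begin{equation}\label{En}
E_n'=4\int\big(F(v_\ell)-v_\ell p_\ell\big)\,d\mu+o(1).
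\end{equation}
Note that $\|g_\ell\|_*\le e^2\|g\|_*$ for any $g$. By \eqref{unif}, Lemma \ref{slow} and the embedding $H^1\subset L^\infty$,
\[
\Big|\int v_\ell p_\ell\,d\mu\Big|\le C\|p\|_*,\qquad\int|v_\ell|^3d\mu\le C\|v_\ell\|_{L^\infty}\le Cn^{1/2}.
\]
Next, $|F(v)-F(v_\ell)|\le C|u-u_\ell|\,(1+v_\ell^2+|u-u_\ell|^2)$. By H\"older's inequality and Lemma \ref{slow},
\[
\int|F(v)-F(v_\ell)|\,d\mu=o(n^{-1/3})\,(1+n^{1/3})=o(1).
\]
Integrating \eqref{En} over $(0,n)$, we arrive at
\begin{equation}\label{mean}
\Big|\frac1n\int_0^nN\,dt\Big|\le\frac Cn\int_0^n\|p\|_*\,dt+o(1).
\end{equation}
The right side is bounded by \eqref{unif}. As $N$ is nondecreasing, $N(+\infty)$ is finite. Then \eqref{mono} gives $\int_0^\infty\|p\|_*^2dt<\infty$, so the right side of \eqref{mean} tends to $0$. Thus $N(+\infty)=0$. Integrating over $(-n,0)$ gives $N(-\infty)=0$ in the same way.

\medskip\noindent
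{\sc Step 4. Conclusion.}
By monotonicity $N\equiv0$, and $p=0$ for $x>0$ by \eqref{mono}. Hence $f(v)=0$, that is $v\in\{0,-2b\}$, for almost every $x>0$. If $b=0$ we are done. Otherwise $F(-2b)=2b^3/3\ne0$, and $N=0$ shows that the value $-2b$ is taken only on a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUCP}]
We may assume that $I$ is bounded, $t_1=0$ and $t_2=T>0$. Let $k$ be the value of $u(\cdot,0)$ on $I$. Constants belong to $\cA$, and the bounded free solution issued from $k$ is $k$. By Theorem \ref{rigid}, $u=k$ on $I\times[0,T]$. By analyticity in time, $u=k$ on $I\times\R$. We conclude with Proposition \ref{strip}.
\end{proof}

\begin{remark}\rm
(1) The theorem fails in $H^s(X)$ for $0\le s<1/2$. Indeed, $-2\cdot\mathbf 1_E$ is a stationary solution for any bounded interval $E$ \cite{RZ,CGN}.

(2) By Lemma \ref{side}(iii), if $u(\cdot,t_1)=0$ on $I$, then $u(\cdot,t_2)$ is analytic on $I$. So it is enough that $u(\cdot,t_2)$ vanish to infinite order at one point of $I$.

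(3) The same interval has to be used at both times. Let $I_1,I_2$ be bounded intervals with disjoint closures, and let $H=\{u_0\in H^1(X);\ u_0=0\text{ on }I_1\}$. The restriction map $H\to H^1(I_2)$ is onto and has a nontrivial kernel. For $T$ small, the differential at $0$ of $u_0\mapsto u(\cdot,T)|_{I_2}$ is close to it in norm, hence has the same two properties. The implicit function theorem then gives nontrivial solutions with $u(\cdot,0)=0$ on $I_1$ and $u(\cdot,T)=0$ on $I_2$.
\end{remark}

\section{Control of BBM by a fixed actuator}\label{sec:control}

\subsection{Exact controllability}

\begin{proof}[Proof of Theorem \ref{thmExact}]
Let $I$ be any open arc disjoint from $\Gamma$, lifted to a bounded interval of $\R$. Then $u$ is a local solution on $I$, and its end states, seen as periodic functions, belong to $\cA$. By Theorem \ref{rigid}, there is a bounded free solution which has the same end states on $\R$ and coincides with $u$ on $I\times[0,T]$. Since $\bar u$ is a bounded free solution with the same initial state, this solution is $\bar u$.
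\end{proof}

\subsection{Approximate controllability}

By \eqref{final}, the end states determine $\rho$, and hence $W$, up to an additive constant. We shall bound this constant by using either the uncontrolled endpoint or the behavior at infinity. We first convert a bound on $\rho$ into a pointwise bound on $|U|_T$.

\begin{lemma}\label{pointwise}
Let $u$ be a local solution on $(x-d,x+d)$, with a continuous initial state. Assume that $|U_0|\le R$, $\|\zeta\|_{L^2}\le R$ and $\rho\le A$ on this interval, with $A\ge1$. Then
\[
|U(x)|_T\le C(d,T,R)\sqrt A .
\]
\end{lemma}

\begin{proof}
Let $0<\ell\le d/2$. Each of the intervals $(x-2\ell,x-\ell)$ and $(x+\ell,x+2\ell)$ contains a point at which $|\zeta|\le R\ell^{-1/2}$. Integrating $W=\zeta'+\rho$ between these two points, and using $W\ge0$, we get
\begin{equation}\label{avg}
\int_{x-\ell}^{x+\ell}W\,dy\le4A\ell+2R\ell^{-1/2}.
\end{equation}
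With $\ell=d/2$, \eqref{avg} and \eqref{local} give $|r|_T\le CA$ on $(x-d/2,x+d/2)$.

Now take $\ell=dA^{-1/2}/2$. The right side of \eqref{avg} is at most $C\sqrt A$. Hence $W(y)\le CA$, that is $|U(y)|_T\le C\sqrt A$, at some point $y\in(x-\ell,x+\ell)$. Finally, by \eqref{system} and \eqref{wW},
\[
|U(x)-U(y)|_T\le2R\sqrt T+\int_{x-\ell}^{x+\ell}\big(|r|_T+\sqrt T\,W\big)\,dy'\le C\sqrt A.\qedhere
\]
\end{proof}

\begin{proposition}\label{apriori}
Let $\Omega=(0,L)$ with $0<L\le\infty$, and let $u\in C([0,T];H^1(\Omega))$ be a local solution on $\Omega$ such that
\[
\|u(\cdot,0)\|_{H^1(\Omega)}+\|u(\cdot,T)\|_{L^2(\Omega)}\le R.
\]
If $L<\infty$, assume moreover that $u(0,t)$ does not depend on $t$. Then $\rho\le C(L,T,R)$ on $\Omega$. Consequently, for each interval $J\Subset\Omega$,
\begin{equation}\label{bound}
\sup_{x\in J}|U(x)|_T\le C(J,L,T,R).
\end{equation}
\end{proposition}

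\begin{proof}
Constants denoted by $C$ depend only on $L$, $T$ and $R$. We have $\|U_0\|_{L^\infty}+\|\zeta\|_{L^2}\le C$, and $\rho'=-\zeta$ gives
\begin{equation}\label{holder}
|\rho(x)-\rho(y)|\le C|x-y|^{1/2}.
\end{equation}
Let $A=\sup_\Omega\rho$. This number is finite. Indeed, $W$ and $\zeta$ are bounded functions, so the averages of $\rho=W-\zeta'$ on intervals of a fixed length are bounded, and \eqref{holder} applies. We may assume that $A\ge1$.

\medskip\noindent
{\sc Case 1. $L<\infty$.}
Here $z(0,\cdot)=0$, and in particular $\zeta(0)=0$. By \eqref{holder}, $A-C\le\rho\le A$ on $\Omega$. Integrating $W=\zeta'+\rho$, we obtain
\begin{equation}\label{twosided}
(A-C)x-|\zeta(x)|\le\int_0^xW\,dy\le Ax+|\zeta(x)|,\qquad0<x<L.
\end{equation}
Choosing $x\in(L/2,L)$ with $|\zeta(x)|\le C$ gives $\int_0^{L/2}W\,dy\le CA$. By \eqref{local}, $|r|_T\le CA$ on $(0,L/2)$. We now integrate $z_x=r+w$ from $0$ and use the upper bound in \eqref{twosided}. For $0<x<L/2$,
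\[
|z(x)|_T\le CAx+\sqrt T\int_0^xW\,dy\le C\big(Ax+|\zeta(x)|\big).
\]
Thus $W(x)\le C(1+A^2x^2+\zeta(x)^2)$. Inserting this in the lower bound in \eqref{twosided}, we get
\[
Ax\le C(1+A^2x^3)+|\zeta(x)|,\qquad0<x<L/2.
\]
Let $\ell=\theta A^{-1/2}$ with $0<\theta\le L/4$, and pick $x\in(\ell,2\ell)$ with $|\zeta(x)|\le C\ell^{-1/2}$. Then
\[
\theta A^{1/2}\le C\big(1+\theta^3A^{1/2}+\theta^{-1/2}A^{1/4}\big),
\]
where $C$ does not depend on $\theta$. Fixing $\theta$ so that $C\theta^2\le1/2$, we conclude that $A\le C$.

\medskip\noindent
{\sc Case 2. $L=\infty$.}
By Lemma \ref{pointwise}, $|U(x)|_T\le C\sqrt A$ for $x\ge1$. Let $\bar u$ be the solution of \eqref{BBM} on $\R$ whose initial state is the even extension of $u(\cdot,0)$. The conservation of the $H^1$ norm gives $|\bar u|\le C$. By Lemma \ref{compare},
\[
|u(x)-\bar u(x)|_T\le C\sqrt A\,e^{CA-D/2}\qquad\text{for }x\ge D+1.
\]
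The right side is at most $1$ if $D=C_1A$, with $C_1=C_1(T,R)$ large enough. Then $W\le C$ on $[D+1,\infty)$.

Let $x\ge D+1$, and let $\chi$ be a translate of a fixed test function of integral $1$, with support in $(x,x+1)$. We have
\[
\int\chi\rho\,dy=\int(\chi W+\chi'\zeta)\,dy\le C,
\]
so that $\rho(x)\le C$ by \eqref{holder}. Using \eqref{holder} once more on $(0,D+1)$, we obtain
\[
A\le C+C(D+1)^{1/2}\le C\sqrt A .
\]
Hence $A\le C$.

\medskip
In both cases, \eqref{bound} follows from Lemma \ref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmApprox}]
(i) Let $J=(0,L)$ in the setting \eqref{segment}, and $J=(0,1)$ in the setting \eqref{halfline}. By \eqref{final} and Proposition \ref{apriori},
\[
\int_JW\,dx\le2\|\zeta\|_{L^\infty}+|J|\sup\rho\le C.
\]
By \eqref{local}, $|z|_T\le C$ on $\overline J$, and in particular at the controlled endpoint. This bounds $\|h\|_{L^2(0,T)}$.

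(ii) Let $u_n$ be trajectories issued from $u_0$ such that $u_n(\cdot,T)\to u_1$ in $L^2(\Omega)$, and let $J\Subset\Omega$ be an open interval. By \eqref{bound} and Lemma \ref{side}(ii), the sequence $u_n(\cdot,T)-u_0$ is bounded in $H^2(J)$. Hence $u_1-u_0\in H^2(J)$. Thus $\overline{\cR_T(u_0)}$ lies in a proper affine subspace of $L^2(\Omega)$, and its interior is empty.

(iii) Let $\varphi_0,\varphi_1\in\cA$, and suppose that some trajectories $u_n$ issued from $\varphi_0$ satisfy $u_n(\cdot,T)\to\varphi_1$ in $L^2(\Omega)$. Fix an open interval $J\Subset\Omega$. By \eqref{bound}, $(u_n)$ is bounded in $L^2(J\times(0,T))$. By Theorem \ref{rigid}, a bounded free solution joins $\varphi_0$ to $\varphi_1$. Such a solution vanishes at all times if it vanishes at one. Therefore $\varphi_0=0$ if and only if $\varphi_1=0$.
\end{proof}

Internal controls meet the same obstruction.

\begin{corollary}\label{internal}
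Consider the solutions $u\in C([0,T];H^1_0(\Omega))$ of
\[
u_t-u_{txx}+u_x+uu_x=g,\qquad u(\cdot,0)=u_0,
\]
where $g$ ranges over the distributions supported in $\Gamma\times(0,T)$. Assume either that $\Omega=(0,L)$ and $\Gamma$ is a closed subset of $[0,L]$ missing one of the endpoints, or that $\Omega=\R$ and $\Gamma$ is compact. Then, for every $T>0$ and every $u_0\in H^1_0(\Omega)$, the set of the final states is nowhere dense in $L^2(\Omega)$.
\end{corollary}

\begin{proof}
Restrict the solutions to an interval $\Omega'\subset\Omega$ which is disjoint from $\Gamma$ and which ends at the missing endpoint, or at $+\infty$. Proposition \ref{apriori} applies on $\Omega'$ after a translation. When the missing endpoint is $L$, we first use the symmetry $u(x,t)\mapsto-2-u(L-x,t)$ of \eqref{BBM}. As in the proof of Theorem \ref{thmApprox}(ii), any $L^2$ limit $u_1$ of final states satisfies $u_1-u_0\in H^2_{loc}(\Omega')$.
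\end{proof}

\end{document}
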